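\documentclass[a4paper,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{bsp}[thm]{Example}

\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\title{L\'evy-driven SDEs with continuous coefficients:\\ when does the Stroock--Varadhan theorem hold?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

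\begin{abstract}\noindent
Let $(L_t)_{t\ge0}$ be a $d$-dimensional L\'evy process with unbounded characteristic exponent $\psi$. We ask when the SDE $dX_t=\sigma(X_{t-})\,dL_t$ has a unique weak solution for every continuous invertible $\sigma$ of linear growth. For noise with independent coordinates and $d\ge2$ we prove that this is the case if, and only if,
\[
\psi(\eta)=o(\psi(\xi))\qquad\text{as } |\xi|\to\infty,\ |\eta|/|\xi|\to0 .
\]
For arbitrary noise this condition is sufficient, and $\psi(\xi+\eta)-\psi(\xi)=o(\psi(\xi))$ is necessary. Both conditions are optimal up to small relative perturbations of $\psi$. Whenever the second one fails, we construct a continuous $\sigma$, uniformly close to the identity matrix, for which two different Feller processes solve the SDE. This happens for two independent gamma processes, and also for some one-dimensional symmetric processes with smooth densities.
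\end{abstract}

\section{Introduction}

A basic way to construct a Feller process from a $d$-dimensional L\'evy process $(L_t)_{t\ge0}$ with characteristic exponent $\psi$ and L\'evy measure $\nu$ is to solve the stochastic differential equation (SDE)
\begin{equation}\label{sde}
dX_t=\sigma(X_{t-})\,dL_t,\qquad X_0\sim\mu .
\end{equation}
For bounded Lipschitz continuous $\sigma$, Schilling \& Schnurr \cite{schnurr} showed that the solution is a rich Feller process with symbol $\psi(\sigma(x)^T\xi)$. K\"uhn \cite{kuehn} proved that for continuous $\sigma$ of linear growth this conclusion is equivalent to
\begin{equation}\label{co}
\nu(\{y;\ |x+\sigma(x)y|<r\})\xrightarrow{|x|\to\infty}0\qquad\text{for all } r>0,
\end{equation}
\emph{provided} that \eqref{sde} has a unique weak solution for each $\mu$. The present paper is about this proviso. We say that $(L_t)_{t\ge0}$ has the \emph{Stroock--Varadhan property} if \eqref{sde} has a unique weak solution for every $\mu$ and every continuous $\sigma:\R^d\to\R^{d\times d}$ of at most linear growth such that $\det\sigma(x)\ne0$ for all $x$. Which L\'evy processes have this property?

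Brownian motion has it by the theorem of Stroock \& Varadhan \cite{sv}, and Stroock \cite{stroock} added jumps to a non-degenerate Gaussian part. For pure jump noise, uniqueness with merely continuous coefficients is known for one-dimensional stable processes (Zanzotto \cite{zan}), for independent symmetric stable coordinates with a common index (Bass \& Chen \cite{bc}), and for L\'evy measures which are comparable with a non-degenerate stable one up to lower order terms (Chen \& Zhang \cite{cz}). Kulczycki, Kulik \& Ryznar \cite{kkr} treat independent symmetric coordinates under weak scaling conditions, but need H\"older continuous coefficients. The counterexamples to uniqueness in law that we know of rely on zeros of $\sigma$ \cite{zan}, on an irregular drift \cite{ttw}, on discontinuous coefficients \cite{nad,saf}, or on symbols which are not of the form $\psi(\sigma(x)^T\xi)$ \cite{kk}. The examples of Bass, Burdzy \& Chen \cite{bbc} concern pathwise uniqueness only. We are not aware of any earlier necessary condition on the noise.

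Compound Poisson processes trivially have the Stroock--Varadhan property. We exclude them, i.\,e.\ \emph{we assume throughout that $\psi$ is unbounded}. No symmetry, moment or smoothness assumption is made. Our answer is given in terms of the two conditions
\begin{align}
\frac{\psi(\eta)}{1+|\psi(\xi)|}&\longrightarrow0\qquad\text{as }|\xi|\to\infty,\ \frac{|\eta|}{|\xi|}\to0,\tag{S}\label{S}\\
\frac{\psi(\xi+\eta)-\psi(\xi)}{1+|\psi(\xi)|}&\longrightarrow0\qquad\text{as }|\xi|\to\infty,\ \frac{|\eta|}{|\xi|}\to0.\tag{N}\label{N}
\end{align}
Here is the main result; see Section~\ref{def} for the terminology.

\begin{thm}\label{main}
Let $(L_t)_{t\ge0}$ be a $d$-dimensional L\'evy process, $d\ge1$, with unbounded exponent $\psi$.
\begin{enumerate}
\item If \eqref{S} holds, then $(L_t)_{t\ge0}$ has the Stroock--Varadhan property. For continuous invertible $\sigma$ of at most linear growth, the solution to \eqref{sde} is then a rich Feller process exactly when \eqref{co} holds.
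\item If \eqref{N} fails, then $(L_t)_{t\ge0}$ does not have the Stroock--Varadhan property. More precisely, for every $\eps>0$ there is a continuous $\sigma$ with $\|\sigma-I\|_\infty\le\eps$ and $\sigma(x)=I$ for $|x|\ge1$ such that \eqref{sde} has two families of strong solutions $(X^{+,x})_{x\in\R^d}$ and $(X^{-,x})_{x\in\R^d}$, $X_0^{\pm,x}=x$, which are rich Feller processes with the same symbol $\psi(\sigma(x)^T\xi)$ and with different semigroups.
\end{enumerate}
\end{thm}

For two large classes of processes the conditions coincide. Set $H(R):=\sup_{|\xi|\le R}|\psi(\xi)|$.

\begin{kor}\label{iff}
Assume either that $L_t=(L_t',L_t'')$ for independent L\'evy processes $L'$ and $L''$ of positive dimensions, or that there are $c,\alpha>0$ with
\begin{equation}\label{W}
H(R')\ge c\,(R'/R)^\alpha H(R),\qquad 1\le R\le R'.
\end{equation}
Then $(L_t)_{t\ge0}$ has the Stroock--Varadhan property if, and only if, \eqref{S} holds.
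\end{kor}

Condition \eqref{S} is equivalent to the weak lower scaling condition \eqref{W} together with the ellipticity condition
\begin{equation}\label{E}
\liminf_{|\xi|\to\infty}\frac{|\psi(\xi)|}{H(|\xi|)}>0,
\end{equation}
cf.\ Lemma~\ref{cond}. Thus, for systems driven by independent noises, weak lower scaling is \emph{necessary} for uniqueness with all continuous coefficients.

In general neither half of Theorem~\ref{main} can be improved by a condition which tolerates small perturbations of the noise. Call a characteristic exponent $\tilde\psi$ \emph{$\delta$-close} to $\psi$ if $|\tilde\psi-\psi|\le\delta(1+|\psi|)$ outside some ball.

\begin{thm}\label{opt}
\begin{enumerate}
\item \eqref{S} holds if, and only if, for some $\delta>0$ every L\'evy process whose exponent is $\delta$-close to $\psi$ has the Stroock--Varadhan property.
\item \eqref{N} fails if, and only if, for some $\delta>0$ the full conclusion of Theorem~\ref{main}\textup{(ii)} holds for every L\'evy process whose exponent is $\delta$-close to $\psi$.
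\end{enumerate}
\end{thm}

We do not classify the individual processes which satisfy \eqref{N} but not \eqref{S}. Some of them have the Stroock--Varadhan property, see Example~\ref{gamma}.

\medskip
Theorem~\ref{main}(ii) is the principal contribution, so let us describe the mechanism behind it. The phase $e^{i\xi\cdot X_t}$ relaxes at the rate $\psi(\sigma(X_t)^T\xi)$. If \eqref{N} fails, then at suitable high frequencies an arbitrarily small change of $\sigma$ changes this rate by a fixed proportion. We can use this to make the process linger at certain values of the phase. Combining many frequencies, we obtain a set $K$ in which the process spends either almost all or almost none of its time, depending on an arbitrarily small change of $\sigma$. If $\sigma\approx A^+$ on $K$ and $\sigma\approx A^-$ off $K$, then two almost identical coefficients produce solutions close to $A^+L$ and $A^-L$, respectively. It remains to iterate. The difficulty is that the switching between $A^+$ and $A^-$ is much larger than the change which is supposed to steer the process, and that it acts on the same phases.

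The plan of building two sequences of smooth coefficients with a common limit is due to Nadirashvili \cite{nad}, see also Safonov \cite{saf}; there the limit is only measurable. The amplification of many weak biases is reminiscent of the example of Bramson \& Kalikow \cite{bk} for $g$-measures. The proof of Theorem~\ref{main}(i) follows the $L^p$-method of \cite{sv}, and it handles the dependence on the matrix as in \cite{bc,cz}. The additional ingredient is a quantitative form of Wiener's lemma, which replaces the comparison with a stable process.

\section{Preliminaries}\label{def}

We write $|A|$ for the operator norm of a matrix, $\|\cdot\|_p$ for the norm of $L^p(\R^d)$, and $p'$ for the conjugate exponent. Constants $c,C\in(0,\infty)$ may change from line to line. A Markov process with c\`adl\`ag paths is a \emph{Feller process} if its semigroup is strongly continuous on the space $C_\infty(\R^d)$ of continuous functions vanishing at infinity. It is \emph{rich} with \emph{symbol} $q$ if each $f\in C_c^\infty(\R^d)$ is in the domain of the generator and is mapped to $-\int e^{ix\cdot\xi}q(x,\xi)\hat f(\xi)\,d\xi$, where $f(x)=\int e^{ix\cdot\xi}\hat f(\xi)\,d\xi$. See \cite{ltp} for background.

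The exponent of $(L_t)_{t\ge0}$ is defined by $\E e^{i\xi\cdot L_t}=e^{-t\psi(\xi)}$. In terms of the L\'evy triplet $(b,Q,\nu)$,
\[
\psi(\xi)=-ib\cdot\xi+\tfrac12\xi\cdot Q\xi+\int\big(1-e^{i\xi\cdot y}+i\xi\cdot y\I_{\{|y|\le1\}}\big)\,\nu(dy).
\]
It is standard that $\psi(\xi)=\frac12\xi\cdot Q\xi+o(|\xi|^2)$ as $|\xi|\to\infty$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
|\psi(\xi+\eta)-\psi(\xi)-\psi(\eta)|\le2\sqrt{\re\psi(\xi)\re\psi(\eta)} .
\end{equation}
Hence $\sqrt{|\psi|}$ and $\sqrt{\re\psi}$ are subadditive. In particular $H(R)>0$ for $R>0$, $H(2R)\le4H(R)$, and $H(tR)\le4t^2H(R)$ for $t\ge1$. Since $\psi$ is unbounded, $H(R)\to\infty$. The rescaled function
\[
\psi_R(\zeta):=\psi(R\zeta)/H(R)
\]
is a characteristic exponent with $\sup_{|\zeta|\le1}|\psi_R(\zeta)|=1$. Therefore its triplet satisfies
\begin{equation}\label{triplet}
|b_R|+|Q_R|+\int\min\{1,|y|^2\}\,\nu_R(dy)\le C
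\end{equation}
with $C$ depending only on $d$. In particular, $\nu(|y|>1/R)\le CH(R)$.

For $A\in\R^{d\times d}$ we denote by $\G_A$ the generator of $(AL_t)_{t\ge0}$, acting on $C_b^2(\R^d)$. It is the Fourier multiplier $-\psi(A^T\xi)$. We put $\G_\sigma u(x):=\G_{\sigma(x)}u(x)$. If $\sigma$ is bounded and $(X_t)_{t\ge0}$ solves \eqref{sde}, then It\^o's formula gives
\begin{equation}\label{ito}
\E\int_0^\infty e^{-\lambda t}(\lambda u-\G_\sigma u)(X_t)\,dt=\int u\,d\mu,\qquad u\in C_b^2(\R^d),\ \lambda>0.
\end{equation}
For continuous $\sigma$ of at most linear growth, \eqref{sde} has a weak solution for every $\mu$, and the weak solutions are precisely the solutions to the $(\G_\sigma,C_c^\infty(\R^d))$-martingale problem, cf.\ \cite[Section 3]{kuehn} and \cite{kurtz}. We will use two facts on martingale problems. If the one-dimensional distributions are unique for every initial law, then uniqueness holds \cite[Theorem 4.4.2]{ek}. Moreover, uniqueness is a local property: it holds for $\sigma$ if each point has a neighbourhood on which $\sigma$ agrees with a coefficient whose martingale problem is well-posed \cite[Theorems 4.6.1, 4.6.2]{ek}.

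\section{Proofs}

We begin with the relations between our conditions.

\begin{lem}\label{cond}
\eqref{S} implies \eqref{N}, and \eqref{N} implies \eqref{E}. Moreover, \eqref{S} holds if, and only if, both \eqref{W} and \eqref{E} hold.
\end{lem}

\begin{proof}
The first implication is immediate from \eqref{cs}. Under \eqref{N} there is $r>0$ such that $1+|\psi(\xi+\eta)|\le2(1+|\psi(\xi)|)$ for $|\xi|\ge1/r$ and $|\eta|\le r|\xi|$. Let $|\xi|=R\ge1/r$. Each point of the annulus $\{R\le|\zeta|\le3R\}$ can be reached from $\xi$ or $-\xi$, within the annulus, by a bounded number of steps of length at most $rR$. Hence $|\psi|\le C(1+|\psi(\xi)|)$ on the annulus. Writing $\zeta=(\zeta+2\xi)-2\xi$ for $|\zeta|\le R$, we get $H(R)\le4C(1+|\psi(\xi)|)$, and so \eqref{E} holds.

Under \eqref{S} there is $\delta\in(0,1)$ with $H(\delta R)\le H(R)/2$ for large $R$, and iteration gives \eqref{W}. Conversely, \eqref{W} and \eqref{E} give $|\psi(\eta)|\le C(\max\{|\eta|,1\}/|\xi|)^\alpha|\psi(\xi)|$ for large $|\xi|\ge|\eta|$.
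\end{proof}

The next two lemmas prepare the proof of uniqueness. Let $\G^0_A$ be defined like $\G_A$, but with the jumps of $L$ of modulus larger than $1$ removed. For $f\in C_c^\infty(\R^d)$ let $\mathcal R_\lambda f(x):=\int_0^\infty e^{-\lambda t}\E f(x+L_t)\,dt$. This function is smooth, and all its derivatives are bounded and integrable.

\begin{lem}\label{lp}
Assume \eqref{S}. There are $p\in(1,\infty)$ and $\theta,C>0$ such that for all $\lambda\ge1$, $\eps\in(0,1]$ and $f\in C_c^\infty(\R^d)$ the function $u=\mathcal R_\lambda f$ satisfies
\[
\|u\|_\infty\le C\|f\|_p,\qquad\Big\|\sup_{|A-I|\le\eps}|\G_A^0u-\G_I^0u|\Big\|_p\le C\eps^\theta\|f\|_p .
\]
\end{lem}

\begin{proof}
Since $\lambda\|u\|_p\le\|f\|_p$ and $\G_I-\G_I^0$ is bounded on $L^p$, we have $\|u-\G_I^0u\|_p\le C\|f\|_p$. Removing the large jumps changes $\psi$ by a bounded function, and this preserves \eqref{W} and \eqref{E}. We may therefore assume that $\nu(|y|>1)=0$, and prove both estimates with $\|u-\G_Iu\|_p$ in place of $\|f\|_p$, for all smooth $u$ with integrable derivatives of every order.

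Choose $\alpha\in(0,1)$ as in \eqref{W}, $\theta:=\alpha/3$ and $p>d^2/\theta$. Let $\W$ be the Banach algebra of functions $F=\int e_y\,k(dy)$, where $e_y(\zeta):=e^{i\zeta\cdot y}$ and $k$ is a complex measure, with the norm $\|F\|_\W:=\int(1+|y|)^\theta\,|k|(dy)$. For $\chi\in C_c^\infty(\R^d)$,
\begin{equation}\label{shift}
\|\chi\cdot(e_y-e_{y'})\|_\W\le C_\chi(1+|y'|)^\theta|y-y'|^\theta .
\end{equation}
Indeed, $\hat\chi$ is a Schwartz function, so $\|\chi\cdot(e_h-1)\|_\W\le C\min\{1,|h|\}(1+|h|)^\theta$.

\textbf{Step 1: For $\chi\in C_c^\infty(\R^d)$, $R\ge1$ and $|A|,|B|\le2$ we have}
\begin{equation}\label{step1}
\big\|\chi\cdot\big(\psi_R(A^T\cdot)-\psi_R(B^T\cdot)\big)\big\|_\W\le C_\chi|A-B|^\theta .
\end{equation}
Split off the term $\int_{|y|>1}(1-e_y)\,\nu_R(dy)$ from $\psi_R$. By \eqref{triplet}, the derivatives of every order of the rest are locally bounded, uniformly in $R$, so the rest contributes at most $C|A-B|$. For $1\le s\le R$ we have $\nu_R(|y|>s)\le CH(R/s)/H(R)\le Cs^{-\alpha}$, and $\nu_R(|y|>R)=0$. Hence $\int_{|y|>1}|y|^{2\theta}\,\nu_R(dy)\le C$, and \eqref{shift} gives \eqref{step1}.

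\textbf{Step 2: Inversion.} Let $F_R:=(1+\psi(R\,\cdot))/H(R)$. We claim that
\begin{equation}\label{step2}
\|\chi/F_R\|_\W\le C_\chi
\end{equation}
if $R\ge1$ and $\chi$ is smooth with support in $\{1/4\le|\zeta|\le4\}$, and also if $R=1$ and $\chi$ is smooth with support in $\{|\zeta|\le4\}$. In both cases $|F_R|\ge c$ on the support of $\chi$, by \eqref{E} and $\re\psi\ge0$. By \eqref{step1} with $A=I$ and $B=0$, the function $F_R$ agrees on $\{|\zeta|\le5\}$ with some $F\in\W$ of norm at most $C$. Fix $\chi_*\in C_c^\infty(\R^d)$ equal to $1$ on the unit ball. For $\zeta_0$ in the support of $\chi$ put $G:=\chi_*\cdot(F(\zeta_0+r\,\cdot)-F(\zeta_0))$. By \eqref{shift}, $\|G\|_\W\le Cr^\theta\le c/2$ for some $r\in(0,1)$ independent of $R$ and $\zeta_0$. The series $\sum_{n\ge0}(-G)^n/F(\zeta_0)^{n+1}$ has norm at most $2/c$ and equals $1/F_R(\zeta_0+r\,\cdot)$ on the unit ball. Thus $1/F_R$ agrees on $B(\zeta_0,r)$ with an element of $\W$ of norm at most $2r^{-\theta}/c$. A partition of unity yields \eqref{step2}.

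\textbf{Step 3: Summation.} Using a smooth dyadic partition of unity, write
\[
\frac1{1+\psi(\xi)}=\sum_{j\ge0}\frac{g_j(2^{-j}\xi)}{H(2^j)},\qquad
\frac{\psi(A^T\xi)-\psi(B^T\xi)}{1+\psi(\xi)}=|A-B|^\theta\sum_{j\ge0}h_j(2^{-j}\xi).
\]
Here $g_j,h_j$ are supported in $\{|\zeta|\le2\}$, and in $\{1/2\le|\zeta|\le2\}$ for $j\ge1$. By Steps 1 and 2 they are bounded in $\W$, uniformly in $j$ and $|A|,|B|\le2$. By Bernstein's inequality, the convolution kernel $k$ of any of them satisfies $\|k\|_\infty+\|\nabla k\|_1+\int(1+|y|)^\theta|k(y)|\,dy\le C$.

The kernel of $1/(1+\psi)$ thus has $L^{p'}$-norm at most $C\sum_j2^{jd/p-j\alpha}<\infty$, which proves the first estimate. The multiplier $\sum_jh_j(2^{-j}\cdot)$ is bounded, and the kernels $K_j$ of its terms satisfy H\"ormander's condition:
\[
\sum_j\int_{|y|>2|z|}|K_j(y-z)-K_j(y)|\,dy\le C\sum_j\min\{2^j|z|,(2^j|z|)^{-\theta}\}\le C .
\]
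The Calder\'on--Zygmund theorem \cite[Chapter II]{stein} gives $\|\G_Au-\G_Bu\|_p\le C|A-B|^\theta\|u-\G_Iu\|_p$. Finally, as $p\theta>d^2$, the Garsia--Rodemich--Rumsey inequality in the variable $A\in\R^{d^2}$ shows, cf.\ \cite[Lemma 2.2]{cz}, that
\[
\Big\|\sup_{|A-I|\le\eps}|\G_Au-\G_Iu|\Big\|_p\le C\eps^\theta\sup_{|A|,|B|\le2}\frac{\|\G_Au-\G_Bu\|_p}{|A-B|^\theta}.\qedhere
\]
\end{proof}

\begin{lem}\label{marg}
Let $\sigma$ be bounded and continuous, $\mu$ an initial law and $p\in(1,\infty)$. Suppose that for every $\lambda\ge1$ and all $f\in C_c^\infty(\R^d)$
\[
\Big|\int\mathcal R_\lambda f\,d\mu\Big|\le C\|f\|_p,\qquad|(\G_\sigma-\G_I)\mathcal R_\lambda f|\le T^*f+\|f\|_p\,g .
\]
Here $g\ge0$ is bounded with $\|g\|_p\le\frac14$, and $T^*f=\sup_A|T_Af|$ for a family of convolution operators with $\|T^*f\|_p\le\frac14\|f\|_p$. Then all weak solutions to \eqref{sde} have the same one-dimensional distributions.
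\end{lem}

\begin{proof}
For a solution $(X_t)_{t\ge0}$ put $\pi:=\int_0^\infty e^{-\lambda t}\,\PP(X_t\in\cdot)\,dt$. By \eqref{ito},
\begin{equation}\label{res}
\int f\,d\pi=\int\mathcal R_\lambda f\,d\mu+\int(\G_\sigma-\G_I)\mathcal R_\lambda f\,d\pi .
\end{equation}
Apply this to $f*\phi$, where $\phi\in C_c^\infty(\R^d)$ is a symmetric probability density. As $T^*(f*\phi)\le(T^*f)*\phi$, we obtain $\|\pi*\phi\|_{p'}\le C+\|g\|_\infty+\frac14\|\pi*\phi\|_{p'}$. The norm $\|\pi*\phi\|_{p'}$ is finite, so it is bounded independently of $\phi$. Hence $\pi$ has a density in $L^{p'}$. By \eqref{res}, the difference $h$ of two such densities satisfies $\|h\|_{p'}\le\frac12\|h\|_{p'}$, so $h=0$. The claim follows from the uniqueness of Laplace transforms and the right-continuity of the paths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(i)}]
Since uniqueness is a local property, we may work near a fixed point $x_0$. The process $\sigma(x_0)L$ also satisfies \eqref{S}, so we may assume $\sigma(x_0)=I$. Given $\eps,r>0$, we modify $\sigma$ outside a neighbourhood of $x_0$ so that it remains continuous, $\|\sigma-I\|_\infty\le\eps$, and $\sigma=I$ outside $B(x_0,r)$. Then
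\[
|\G_\sigma u-\G_Iu|\le\sup_{|A-I|\le\eps}|\G^0_Au-\G^0_Iu|+2\nu(|y|>1)\,\|u\|_\infty\I_{B(x_0,r)} .
\]
For small $\eps$ and $r$, Lemma~\ref{lp} shows that Lemma~\ref{marg} applies to every $\mu$. Hence the modified martingale problem is well-posed. The statement on the Feller property now follows from K\"uhn's theorem \cite[Theorem 1.1]{kuehn}, quoted in the introduction.
\end{proof}

We turn to non-uniqueness. The first lemma describes the behaviour of an arbitrary exponent at high frequencies. We write $\hat\rho(\zeta):=\int e^{i\zeta\cdot y}\rho(dy)$ for probability measures $\rho$.

\begin{lem}\label{limit}
Every sequence $R_n\to\infty$ has a subsequence along which
\begin{equation}\label{dec}
\psi_{R_n}=\varphi+\kappa(1-\hat\rho_n)+o(1)\qquad\text{locally uniformly.}
\end{equation}
Here $\varphi$ is a characteristic exponent, $\kappa\ge0$, and the $\rho_n$ are probability measures with $\rho_n(B(0,r))\to0$ for all $r>0$. If $\kappa=0$, then $\varphi\not\equiv0$.
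\end{lem}

\begin{proof}
By \eqref{triplet} we may assume that $\nu_{R_n}(|y|>k)\to\kappa_k$ for all $k\in\mathbb N$. Let $\kappa:=\lim_k\kappa_k$, and let $k_n\to\infty$ so slowly that $\nu_{R_n}(|y|>k_n)\to\kappa$. Let $\rho_n$ be the normalized restriction of $\nu_{R_n}$ to $\{|y|>k_n\}$, or any probability measure on this set if the restriction vanishes. Put $\varphi_n(\zeta):=\psi_{R_n}(\zeta)-\int_{|y|>k_n}(1-e^{i\zeta\cdot y})\,\nu_{R_n}(dy)$. For fixed $k$, \eqref{triplet} shows that $\varphi_n$ is locally Lipschitz, uniformly in $n$, up to an additive error bounded by $2\nu_{R_n}(k<|y|\le k_n)\to2(\kappa_k-\kappa)$. Hence $(\varphi_n)_n$ is equicontinuous. A subsequence converges locally uniformly, and the limit $\varphi$ is a characteristic exponent by L\'evy's continuity theorem. The last claim holds because $\sup_{|\zeta|\le1}|\psi_{R_n}(\zeta)|=1$.
\end{proof}

For a number $\eps_0\in(0,\frac12)$, which will be taken small, let $\U:=\{A\in\R^{d\times d};\ |A-I|<\eps_0\}$. Let $\M$ be the set of probability measures $m$ on $\R^d\times\overline\U$ such that
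\begin{equation}\label{M}
\Big|\int\G_au(x)\,m(dx,da)\Big|\le2\|u\|_\infty\qquad\text{for all complex-valued }u\in C_b^2(\R^d).
\end{equation}
By \eqref{ito}, $\M$ contains the \emph{occupation measure} $\int_0^\infty e^{-t}\,\PP((X_t,\sigma(X_t))\in\cdot)\,dt$ of every solution to \eqref{sde} with a $\U$-valued coefficient. For $P\subseteq\R^d$ we abbreviate $m(P\times\overline\U)$ by $m(P)$.

\begin{lem}\label{slab}
There is a basis $v_1,\dots,v_d$ of $\R^d$ such that, if $\eps_0$ is small enough,
\[
\lim_{w\to0}\,\sup_{m\in\M}\,\sup_{t\in\R}\,m(\{x;\ |v_i\cdot x-t|\le w\})=0,\qquad i=1,\dots,d.
\]
\end{lem}

\begin{proof}
Fix $R_n\to\infty$ satisfying \eqref{dec}. We first find a probability density $h\in C_c^\infty((0,2))$, a non-empty open set $O\subseteq\R^d$ and $\vartheta\in\mathbb C$ with
\begin{equation}\label{pos}
\liminf_{n\to\infty}\re\Big(\vartheta\int\psi_{R_n}(sv)h(s)\,ds\Big)>0,\qquad v\in O .
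\end{equation}
Write $g(y):=\int e^{isy}h(s)\,ds$; this is a Schwartz function with $|g|\le1$. If $\kappa=0$, pick $v_0$ with $\varphi(v_0)\ne0$. Then $\vartheta=1/\varphi(v_0)$, a small ball $O$ around $v_0$ and a density $h$ concentrated near $1$ will do. If $\kappa>0$, then along a subsequence $\rho_n(\{y;\ v_0\cdot y\ge|y|/2\})\ge c$ for some unit vector $v_0$, as finitely many such cones cover $\R^d$. Take $O=B(v_0,1/4)$, $\vartheta=1$ and any $h$. The real part in \eqref{pos} is at least $\kappa\int(1-\re g(v\cdot y))\,\rho_n(dy)+o(1)\ge\kappa c+o(1)$, because $v\cdot y\ge|y|/4$ on the cone.

Choose the basis in $O$, and $\eps_0$ so small that $a^Tv_i\in O$ for all $a\in\overline\U$. Suppose that the claim fails for $v=v_i$. Then there are $\delta>0$, $m_l\in\M$ and $t_l\in\R$ with $m_l(|v\cdot x-t_l|\le1/l)\ge\delta$. Let $\pi$ be a vague limit point of the images of $m_l$ under $(x,a)\mapsto(v\cdot x-t_l,a)$. It is a finite measure on $\R\times\overline\U$ with $\pi(\{0\}\times\overline\U)\ge\delta$. The functions
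\[
G_R(y,a):=\int e^{isRy}\psi_R(sa^Tv)h(s)\,ds
\]
are uniformly bounded and continuous, and each of them vanishes at infinity. Applying \eqref{M} to $u(x)=g(R(v\cdot x-t_l))$ and letting $l\to\infty$ gives $|\int G_R\,d\pi|\le2/H(R)$.

Now $-H(R)G_R(y,a)$ is the generator of the real L\'evy process $v\cdot aL$, applied to $g(R\,\cdot)$ at the point $y$. For $y\ne0$ this stays bounded as $R\to\infty$, since $|g|\le1$ and the first two derivatives of $g(R\,\cdot)$ stay bounded near $y$. Thus $G_R(y,a)\to0$ for $y\ne0$. By dominated convergence, $\int_{\{0\}\times\overline\U}G_{R_n}\,d\pi\to0$. This contradicts \eqref{pos} and Fatou's lemma.
\end{proof}

From now on a \emph{box} is a set $\{x;\ \alpha_i\le v_i\cdot x<\beta_i,\ i=1,\dots,d\}$ with real $\alpha_i<\beta_i$. A \emph{step function} on a box is constant on each member of a finite partition into boxes. By Lemma~\ref{slab}, thin neighbourhoods of the boundary of a box have small measure, uniformly in $m\in\M$.

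\begin{lem}\label{osc}
For every box $P$,
\[
\lim_{|\xi|\to\infty}\sup_{m\in\M}\Big|\int\I_P(x)\frac{\psi(a^T\xi)}{H(|\xi|)}e^{i\xi\cdot x}\,m(dx,da)\Big|=0 .
\]
\end{lem}

\begin{proof}
The fraction is bounded by $4$. By Lemma~\ref{slab} it is therefore enough to prove the claim with $\chi\in C_c^\infty(\R^d)$ in place of $\I_P$. For $u(x)=\chi(x)e^{i\xi\cdot x}$ we obtain from \eqref{cs}
\[
|\G_au(x)+\psi(a^T\xi)u(x)|\le\int|\psi(a^T(\xi+\eta))-\psi(a^T\xi)|\,|\hat\chi(\eta)|\,d\eta\le C_\chi\big(1+\sqrt{H(|\xi|)}\big).
\]
Now use \eqref{M} and $H(|\xi|)\to\infty$.
\end{proof}

The next lemma is the only place where the failure of \eqref{N} is used. For $\xi\ne0$ put
\[
p_k(\xi,A):=\psi(kA^T\xi)/H(|\xi|),\qquad k=1,2,\ A\in\overline\U,
\]
and note that $|p_k|\le16$.

\begin{lem}\label{freq}
Assume that \eqref{N} fails and that $\eps_0$ is small enough. For all $A^+,A^-\in\U$ and $\eps>0$ there are $B^+,B^-\in\U$ with $|B^\pm-A^\pm|<\eps$ and $c_*\in(0,1]$ with the following property. Call $\xi$ \emph{admissible} if, for $k=1,2$, the segment joining $p_k(\xi,B^+)$ and $p_k(\xi,B^-)$ has distance at least $c_*$ from $0$. Then one of the following statements holds.
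\begin{enumerate}[label=\textup{(\alph*)}]
\item There are admissible $\xi_n$ with $|\xi_n|\to\infty$ and $p_1(\xi_n,A^+)\to0$.
\item For every $D\in\U$ there are admissible $\xi_n$ with $|\xi_n|\to\infty$ and matrices $D_n'\to D$ such that $|p_1(\xi_n,D_n')-p_1(\xi_n,D)|\ge c_*$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Case 1: \eqref{E} fails.} We prove (a). Take $|\eta_n|\to\infty$ with $\psi(\eta_n)=o(H(|\eta_n|))$ and define $\xi_n$ by $(A^+)^T\xi_n=\eta_n$. Then $p_1(\xi_n,A^+)\to0$. Along a subsequence, $R_n:=|\xi_n|$ satisfies \eqref{dec} and $\omega_n:=\xi_n/R_n\to\omega$. Note that $p_k(\xi_n,B)=\psi_{R_n}(kB^T\omega_n)$.

Suppose first that $\kappa>0$ or $\re\varphi\not\equiv0$. Then every ball of matrices contains some $B$ with $\limsup_n\re p_2(\xi_n,B)>0$. Indeed, if $\kappa>0$, the average of $\hat\rho_n(2B^T\omega_n)$ over the ball tends to $0$ by the Riemann--Lebesgue lemma, and Fatou's lemma applies. If $\re\varphi\not\equiv0$, the zeros of $\re\varphi$ form a proper closed subgroup of $\R^d$, which has empty interior, and we take $B$ with $\re\varphi(2B^T\omega)>0$. We choose $B^+$ in this way and pass to a subsequence along which $\re p_2(\xi_n,B^+)\ge c$. Then we do the same for $B^-$. Since $\re p_2\le4\re p_1$, all four numbers $p_k(\xi_n,B^\pm)$ have real parts bounded away from $0$.

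Otherwise $\kappa=0$ and $\varphi(\zeta)=-ib_0\cdot\zeta$ with $b_0\ne0$. Then $\omega\cdot A^+b_0=0$. Choose $B^-$ near $A^-$ with $\omega\cdot B^-b_0\ne0$, and $B^+$ near $A^+$ such that $\omega\cdot B^+b_0$ is non-zero and has the same sign. As $p_k(\xi_n,B^\pm)\to-ik\,\omega\cdot B^\pm b_0$, the $\xi_n$ are eventually admissible for some $c_*>0$.

\textbf{Case 2: \eqref{E} holds}, say $|\psi(\xi)|\ge c_0H(|\xi|)$ for large $|\xi|$. We prove (b) with $B^\pm=A^\pm$. Since \eqref{N} fails, there are $\eta_n,\eta_n'$ with
\[
R_n:=|\eta_n|\to\infty,\qquad|\eta_n'-\eta_n|=o(R_n),\qquad|\psi(\eta_n')-\psi(\eta_n)|\ge cH(R_n).
\]
We may assume \eqref{dec} and $\eta_n/R_n\to\omega$. For $k=1,2$ let $\Delta_k\subseteq\mathbb C$ be the closed disc with centre $\varphi(k\omega)+\kappa$ and radius $\kappa$, and let $Z_k:=\{z\in\Delta_k;\ |z|\ge c_0/8\}$. The disc lies in $\{\re z\ge0\}$, so $0$ is either outside $\Delta_k$ or an extreme point of it. Hence there is $c_1\in(0,c_0/8)$ such that the convex hull of the compact set $Z_k$ does not meet $\{|z|<2c_1\}$, for $k=1,2$.

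By \eqref{dec} there is $r\in(0,\frac12)$ such that, for large $n$ and $|\zeta-\omega|\le r$, the number $\psi_{R_n}(k\zeta)$ is within $c_1$ of $\Delta_k$. Its modulus is at least $c_0/4$, so it is within $c_1$ of $Z_k$. Consequently, for fixed $k$, every segment joining two such numbers has distance at least $c_1$ from $0$.

We require $\eps_0\le r/8$; note that $r$ depends only on $\psi$. Given $D\in\U$, define $\xi_n$ by $D^T\xi_n=\eta_n$. Then $H(|\xi_n|)\le4H(R_n)$, and $|(A^\pm)^T\xi_n/R_n-\omega|\le r$ for large $n$. Hence $\xi_n$ is admissible if $c_*\le c_1/4$. Finally, $D_n':=D+\xi_n(\eta_n'-\eta_n)^T/|\xi_n|^2$ tends to $D$ and satisfies $(D_n')^T\xi_n=\eta_n'$. This gives (b) if also $c_*\le c/4$.
\end{proof}

We also need an elementary fact on random walks with a square summable bias. We write $\Delta Y_j:=Y_j-Y_{j-1}$ and $\E_{j}:=\E(\,\cdot\mid\F_j)$.

\begin{lem}\label{walk}
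Let $\Lambda\ge1$ and $\eps,M>0$. There are $M'=M'(\Lambda,\eps)\ge2$ and $N=N(\Lambda,\eps,M)\in\mathbb N$ with the following property. Let $(Y_j)_{j\le N}$ be adapted to a filtration $(\F_j)_{j\le N}$, with $Y_0=0$ and $|\Delta Y_j|\le\Lambda$. Let $\beta_j\ge0$ be $\F_{j-1}$-measurable with $\E\sum_j\beta_j^2\le\Lambda$.
\begin{enumerate}
\item If $\E_{j-1}\Delta Y_j\le\Lambda\beta_j-1/\Lambda$ for all $j$, then $\PP(\max_jY_j\ge M')\le\eps/2$.
\item If $\E_{j-1}\Delta Y_j\le\Lambda\beta_j$ and $\E_{j-1}(\Delta Y_j)^2\ge1/\Lambda-\Lambda\beta_j$ for all $j$, then $\PP(\min_jY_j>-M)\le\eps/2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\tilde Y$ be the martingale part of $Y$. As $\Lambda\beta_j\le1/(2\Lambda)+\Lambda^3\beta_j^2$, we have $Y_n\le\tilde Y_n-n/(2\Lambda)+\Lambda^3\sum_j\beta_j^2$. By Hoeffding's lemma, $\exp(\Lambda^{-3}(\tilde Y_n-n/(2\Lambda)))$ is a supermartingale. Hence the probability is at most $\exp(-M'/(2\Lambda^3))+2\Lambda^4/M'$, whatever the value of $N$.

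(ii) Put $Z_j:=Y_j+M+2\Lambda$. For $R>Z_0$ let $\tau$ be the first $j$ with $Y_j\le-M$, $Z_j\ge R$ or $j=N$. For $j\le\tau$ we have $2\Lambda<Z_{j-1}<R$. Since $\log(1+t)\le t-t^2/4$ for $|t|\le\frac12$, we find on $\{j\le\tau\}$
\[
\E_{j-1}\log\frac{Z_j}{Z_{j-1}}\le\frac{2\Lambda\beta_j}{Z_{j-1}}-\frac1{4\Lambda Z_{j-1}^2}\le8\Lambda^3\beta_j^2-\frac1{8\Lambda R^2}.
\]
Therefore $\E\log Z_\tau+\E\tau/(8\Lambda R^2)\le\Gamma:=\log Z_0+8\Lambda^4$. As $Z_\tau\ge1$, the probability in question is at most
\[
\PP(Z_\tau\ge R)+\PP(\tau=N)\le\frac{\Gamma}{\log R}+\frac{8\Lambda R^2\Gamma}{N}.
\]
Choose first $R$ and then $N$ large.
\end{proof}

We now come to the heart of the construction: two almost equal coefficients which act like two prescribed matrices. We fix $\eps_0$ small enough for Lemmas~\ref{slab} and \ref{freq}.

\begin{thm}\label{key}
Assume that \eqref{N} fails. Let $P_0$ be a box, $A^+,A^-\in\U$ and $\eps\in(0,1)$. There are step functions $s^+,s^-:P_0\to\U$ and $\delta>0$ with the following properties.
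\begin{enumerate}
\item For each $x\in P_0$ there is $A\in\{A^+,A^-\}$ with $|s^+(x)-A|<\eps$ and $|s^-(x)-A|<\eps$.
\item For either choice of sign and every $m\in\M$,
\[
m\big(x\in P_0,\ a\ne s^\pm(x)\big)\le\delta\quad\implies\quad m\big(x\in P_0,\ |s^\pm(x)-A^\pm|\ge\eps\big)\le\eps .
\]
\end{enumerate}
\end{thm}

\begin{proof}
Take $B^\pm$ and $c_*$ from Lemma~\ref{freq}. In the notation of Lemma~\ref{walk} we set, in this order,
\[
\Lambda:=\frac{10^4}{c_*^2},\quad M':=M'(\Lambda,\eps),\quad M:=\frac{M'+17}{\eps},\quad N:=N(\Lambda,\eps,M),\quad\delta:=\frac{\eps}{66N}.
\]

\textbf{Step 1: Construction.} We define successively finer finite partitions $\cP_0=\{P_0\},\cP_1,\dots,\cP_N$ of $P_0$ into boxes, together with step functions $\xi_j$, $z_j$ and $D_j$. The frequency $\xi_j$ is admissible and constant on the boxes of $\cP_{j-1}$. The unimodular number $z_j$ and the matrix $D_j\in\U$ are constant on the boxes of $\cP_j$. We start with $D_0:=A^+$, and we preserve the inequalities
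\begin{equation}\label{keep}
|D_j-A^+|<\eps,\qquad|p_1(\xi_i,D_j)-p_1(\xi_i,D_i)|<\delta,\quad1\le i\le j .
\end{equation}
Let $P\in\cP_{j-1}$, and let $D$ be the value of $D_{j-1}$ on $P$. By Lemma~\ref{osc}, all sufficiently large $\xi$ satisfy
\begin{equation}\label{large}
\sup_{m\in\M}\Big|\int\I_P(x)\,p_k(\xi,a)e^{ik\xi\cdot x}\,m(dx,da)\Big|\le\frac\delta{\#\cP_{j-1}},\qquad k=1,2 .
\end{equation}
We choose an admissible $\xi$ with \eqref{large}, and a matrix $D'\in\U$, as follows.
\begin{itemize}
\item In case (a) of Lemma~\ref{freq} we require $|p_1(\xi,A^+)|\le1/N$ and take $D':=D=A^+$.
\item In case (b) we require $|p_1(\xi,D')-p_1(\xi,D)|\ge c_*$. We take $D'$ so close to $D$ that the finitely many strict inequalities \eqref{keep} satisfied by $D_{j-1}$ on $P$ also hold for $D'$.
\end{itemize}
Put $\xi_j:=\xi$ on $P$. Split $P$ into boxes so small that on each of them $|e^{i\xi\cdot x}-z_j|\le\delta$ for a unimodular constant $z_j$. These boxes form $\cP_j$. On each of them let $D_j$ be the matrix in $\{D,D'\}$ which minimizes $\re(p_1(\xi,\cdot)z_j)$. Then \eqref{keep} holds, and the induction is complete.

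Define step functions on $P_0$ by
\[
V_n:=\sum_{j=1}^n\re\big(p_1(\xi_j,B^-)z_j\big),\qquad W_n:=\sum_{j=1}^n\re\big(p_1(\xi_j,D_j)z_j\big).
\]
Let $\tau$ be the first $n$ with $V_n\le-M$, $W_n\ge M'$ or $n=N$. Finally, set $K:=\{V_\tau>-M\}$ and
\[
s^+:=\begin{cases}D_N&\text{on }K,\\B^-&\text{on }P_0\setminus K,\end{cases}\qquad
s^-:=\begin{cases}B^+&\text{on }K,\\B^-&\text{on }P_0\setminus K.\end{cases}
\]
Property (i) is clear. For (ii) it suffices to show that $m(P_0\setminus K)\le\eps$ for the sign $+$, and that $m(K)\le\eps$ for the sign $-$.

Let $m$ satisfy the hypothesis in (ii), and let $G$ be constant on the boxes of $\cP_{j-1}$ with $|G|\le1$. We sum \eqref{large} over $P\in\cP_{j-1}$. Replacing $a$ by $s^\pm(x)$ costs at most $32\delta$, and so does replacing $e^{ik\xi_j\cdot x}$ by $z_j^k$. Hence
\begin{equation}\label{null}
\Big|\int_{P_0}G\,p_k(\xi_j,s^\pm)\,z_j^k\,dm\Big|\le65\delta,\qquad k=1,2 .
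\end{equation}

\textbf{Step 2: The sign $+$.} Use \eqref{null} with $k=1$ and $G=\I_{\{\tau\ge j\}}$. By \eqref{keep}, replacing $D_N$ by $D_j$ on $K$ costs at most $\delta$. Taking real parts and summing over $j$, we obtain
\[
\Big|\int_{P_0\setminus K}V_\tau\,dm+\int_KW_\tau\,dm\Big|\le66N\delta\le1 .
\]
We have $V_\tau\le-M$ on $P_0\setminus K$, and $W_\tau\le M'+16$ everywhere. Thus $M\,m(P_0\setminus K)\le M'+17$, i.\,e.\ $m(P_0\setminus K)\le\eps$.

\textbf{Step 3: The sign $-$; the phases have a square summable bias.} We may assume $m(P_0)>\eps$. We regard $P_0$ as a probability space with $\PP:=m(\cdot)/m(P_0)$ and the filtration $\F_j$ generated by $\cP_j$. Put
\[
q_j:=\PP(K\mid\F_j),\qquad b_{j,k}:=\E_{j-1}z_j^k,\qquad r_{j,k}:=\E_{j-1}\big(p_k(\xi_j,s^-)z_j^k\big).
\]
By \eqref{null}, $\E|r_{j,k}|\le65\delta/\eps\le1/N$. Since $|r_{j,k}|\le16$, this gives $\sum_j\E|r_{j,k}|^2\le16$.

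The variables $p^\pm:=p_k(\xi_j,B^\pm)$ are $\F_{j-1}$-measurable, $z_j$ is $\F_j$-measurable, and $p_k(\xi_j,s^-)=p^-+(p^+-p^-)\I_K$. Conditioning first on $\F_j$, we find
\[
r_{j,k}=\big(q_{j-1}p^++(1-q_{j-1})p^-\big)\,b_{j,k}+(p^+-p^-)\,\E_{j-1}\big(z_j^k\,\Delta q_j\big).
\]
As $\xi_j$ is admissible, it follows that $c_*|b_{j,k}|\le|r_{j,k}|+32\,\E_{j-1}|\Delta q_j|$. Now $(q_j)_j$ is a martingale with values in $[0,1]$, so $\sum_j\E(\Delta q_j)^2\le1$. Consequently $c_*^2\sum_j\E|b_{j,k}|^2\le2(16+32^2)=2080$, and
\[
\beta_j:=|b_{j,1}|+|b_{j,2}|\qquad\text{satisfies}\qquad\E\sum_{j=1}^N\beta_j^2\le\Lambda .
\]
This bound, which does not depend on $N$, controls the effect of the switching between $B^+$ and $B^-$.

\textbf{Step 4: The sign $-$; conclusion.} By the definition of $\tau$,
\[
K\subseteq\Big\{\min_{j\le N}V_j>-M\Big\}\cup\Big\{\max_{j\le N}W_j\ge M'\Big\}.
\]
We use the identity $2(\re wz)^2=|w|^2+\re(w^2z^2)$, valid for $|z|=1$. Since $c_*\le|p_1(\xi_j,B^-)|\le16$,
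\[
\E_{j-1}\Delta V_j\le16\beta_j,\qquad\E_{j-1}(\Delta V_j)^2\ge c_*^2/2-128\beta_j .
\]
By Lemma~\ref{walk}(ii), the first event has probability at most $\eps/2$.

In case (a) we have $W_j\le1<M'$, so the second event is empty. In case (b), write the two numbers $p_1(\xi_j,D)$ and $p_1(\xi_j,D')$ from Step 1 as $w_0\pm w$. Then $w_0$ and $w$ are $\F_{j-1}$-measurable, $|w_0|\le16$ and $c_*/2\le|w|\le16$. By the choice of $D_j$,
\[
\Delta W_j=\re(w_0z_j)-|\re(wz_j)|\le\re(w_0z_j)-\frac{(\re wz_j)^2}{|w|} .
\]
Hence $\E_{j-1}\Delta W_j\le16\beta_j-c_*/4$. By Lemma~\ref{walk}(i), the second event has probability at most $\eps/2$. Altogether $m(K)\le\PP(K)\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(ii)}]
We take $\eps_0$ smaller than the number $\eps$ in the statement; the letter $\eps$ is then free again. Let $\Sigma$ be the set of smooth $\sigma:\R^d\to\U$ such that $\sigma-I$ has compact support in the open unit ball. For $\sigma\in\Sigma$ let $X^{\sigma,x}$ be the strong solution started at $x$, always driven by the same process $L$. By \cite{schnurr} it is a rich Feller process with symbol $\psi(\sigma(x)^T\xi)$. Put
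\[
\varrho(\sigma,\tilde\sigma):=\sup_{x\in\R^d}\sum_{k\ge1}2^{-k}\,\E\min\Big\{1,\sup_{t\le k}|X_t^{\sigma,x}-X_t^{\tilde\sigma,x}|\Big\}.
\]

\textbf{Step 1: For $\sigma^+,\sigma^-\in\Sigma$ and $\gamma>0$ there are $\tilde\sigma^+,\tilde\sigma^-\in\Sigma$ with}
\begin{equation}\label{iter}
\|\tilde\sigma^+-\tilde\sigma^-\|_\infty\le\gamma,\qquad\|\tilde\sigma^\pm-\sigma^\pm\|_\infty\le\|\sigma^+-\sigma^-\|_\infty+\gamma,\qquad\varrho(\sigma^\pm,\tilde\sigma^\pm)\le\gamma .
\end{equation}
Let $\eps\in(0,1)$. Cover the supports of $\sigma^\pm-I$ by disjoint boxes $P_1,\dots,P_l$ whose closures lie in the open unit ball, such that $|\sigma^\pm-A_i^\pm|\le\eps$ on $P_i$ for some $A_i^\pm\in\U$. Apply Theorem~\ref{key} on each $P_i$, with $\eps/l$ in place of $\eps$, and put $s^\pm:=I$ outside the boxes. Let $\delta\le\eps$ be smaller than the $l$ constants provided by that theorem. We have $|s^+-s^-|\le2\eps$ and $|s^\pm-\sigma^\pm|\le\|\sigma^+-\sigma^-\|_\infty+2\eps$.

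Let $\tilde\sigma^\pm:=s^\pm*\phi$ for a smooth probability density $\phi$ supported in $B(0,w)$. For small $w$ we have $\tilde\sigma^\pm\in\Sigma$, and the first two inequalities in \eqref{iter} hold if $3\eps\le\gamma$. Moreover, $\tilde\sigma^\pm=s^\pm$ outside the $w$-neighbourhood of the boundaries of finitely many boxes. By Lemma~\ref{slab} we can choose $w$ such that this neighbourhood has measure at most $\delta$ for \emph{all} $m\in\M$.

Fix a sign and drop it from the notation. Write $X=X^{\sigma,x}$ and $\tilde X=X^{\tilde\sigma,x}$. The occupation measure $m$ of $\tilde X$ is in $\M$ and is carried by the graph of $\tilde\sigma$. Theorem~\ref{key}(ii) therefore gives $m(|\tilde\sigma-\sigma|\ge2\eps)\le\eps+\delta$. Since $|\tilde\sigma-\sigma|\le1$,
\begin{equation}\label{l2}
\E\int_0^\infty e^{-t}|\tilde\sigma(\tilde X_t)-\sigma(\tilde X_t)|^2\,dt\le6\eps\qquad\text{for all }x\in\R^d .
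\end{equation}
Let $\tau_r$ be the time of the first jump of $L$ of modulus larger than $r$, and let $L^{(r)}$ be the square integrable L\'evy process obtained by removing all such jumps. On $[0,\tau_r)$ the difference $\tilde X-X$ coincides with
\[
Y_t:=\int_0^{t\wedge\tau_r}\big(\tilde\sigma(\tilde X_{s-})-\sigma(X_{s-})\big)\,dL_s^{(r)} .
\]
By Doob's inequality, \eqref{l2} and the Lipschitz continuity of $\sigma$,
\[
\E\sup_{s\le t}|Y_s|^2\le C\eps+C\int_0^t\E|Y_s|^2\,ds,\qquad t\le k .
\]
Here $C$ depends on $k$, $r$, $\sigma$ and $L$, but not on $\tilde\sigma$, $\eps$ or $x$. Gronwall's lemma gives
\[
\E\min\Big\{1,\sup_{t\le k}|\tilde X_t-X_t|\Big\}\le\PP(\tau_r\le k)+C\sqrt\eps .
\]
Taking first $k$ large, then $r$ large and then $\eps$ small, we obtain $\varrho(\sigma,\tilde\sigma)\le\gamma$.

\textbf{Step 2: Passage to the limit.} Let $\sigma_0^-:=I$, and choose $\sigma_0^+\in\Sigma$ with $\sigma_0^+(0)=(1-\eps_0/2)I$. The two symbols are different, for otherwise $\psi(\xi)=\psi((1-\eps_0/2)^n\xi)\to0$ for every $\xi$. Hence there are $f_0\in C_c^\infty(\R^d)$, $t_0>0$ and $x_0\in\R^d$ with
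\begin{equation}\label{diff}
\E f_0\big(X_{t_0}^{\sigma_0^+,x_0}\big)\ne\E f_0\big(X_{t_0}^{\sigma_0^-,x_0}\big).
\end{equation}
Define $\sigma_n^\pm$ from $\sigma_{n-1}^\pm$ by Step 1 with $\gamma=2^{-n}\gamma_0$. By \eqref{iter}, both sequences converge uniformly to the same continuous function $\sigma$. It takes values in $\overline\U$ and equals $I$ outside the unit ball. The solutions $X^{\sigma_n^\pm,x}$ converge in probability, locally uniformly in $t$ and uniformly in $x$, to c\`adl\`ag processes $X^{\pm,x}$. These are adapted to the augmented filtration of $L$. By the continuity of the stochastic integral, they solve \eqref{sde} with the coefficient $\sigma$.

For $f\in C_\infty(\R^d)$, the expectations $\E f(X_t^{\sigma_n^\pm,x})$ converge to $T_t^\pm f(x):=\E f(X_t^{\pm,x})$, uniformly in $x$ and locally uniformly in $t$. Hence $(T_t^\pm)_{t\ge0}$ are Feller semigroups. Passing to the limit in the finite-dimensional distributions shows that $X^{\pm,x}$ is a Markov process with semigroup $(T_t^\pm)_{t\ge0}$. For $f\in C_c^\infty(\R^d)$ we have $\G_\sigma f\in C_\infty(\R^d)$, and It\^o's formula gives $T_t^\pm f-f=\int_0^tT_s^\pm\G_\sigma f\,ds$. So both processes are rich with symbol $\psi(\sigma(x)^T\xi)$. Finally, $\sum_n\varrho(\sigma_{n-1}^\pm,\sigma_n^\pm)\le\gamma_0$. If $\gamma_0$ is small, then \eqref{diff} yields $T_{t_0}^+f_0(x_0)\ne T_{t_0}^-f_0(x_0)$.
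\end{proof}

\begin{proof}[Proof of Corollary~\ref{iff}]
By Theorem~\ref{main} it is enough to show that \eqref{N} implies \eqref{S}. Under \eqref{W} this is contained in Lemma~\ref{cond}. In the other case $\psi(\xi',\xi'')=\psi(\xi',0)+\psi(0,\xi'')$. Let $e$ be a unit vector of the first factor, $R=|\xi|\to\infty$ and $|\eta|=o(R)$. By \eqref{N},
\[
\psi(0,\eta'')=\psi(Re,\eta'')-\psi(Re,0)=o(H(R)).
\]
In the same way $\psi(\eta',0)=o(H(R))$. Since \eqref{N} implies \eqref{E}, we get $\psi(\eta)=o(|\psi(\xi)|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{opt}]
If $\tilde\psi$ is $\frac12$-close to $\psi$, then $1+|\tilde\psi|$ and $1+|\psi|$ are comparable, so \eqref{S} passes from $\psi$ to $\tilde\psi$. If $|\psi(\xi+\eta)-\psi(\xi)|\ge c(1+|\psi(\xi)|)$ with $\xi$ and $\xi+\eta$ large, then for $\delta$-close $\tilde\psi$
\[
|\tilde\psi(\xi+\eta)-\tilde\psi(\xi)|\ge\big((1-\delta)c-2\delta\big)(1+|\psi(\xi)|).
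\]
So the failure of \eqref{N} passes to $\tilde\psi$ for small $\delta$. By Theorem~\ref{main} this proves both ``only if'' statements. It remains to prove the converses.

(i) Assume that \eqref{S} fails. For each $\delta>0$ we find a $\delta$-close exponent violating \eqref{N}. We may assume that $\psi$ itself satisfies \eqref{N}, and hence \eqref{E}. Then there are $R_n\to\infty$ and $r_n=o(R_n)$ with $\lambda_n:=H(r_n)\ge cH(R_n)$. This forces $r_n\to\infty$ and $Q=0$, so $\lambda_n/r_n^2\to0$. Passing to a subsequence, we may assume that $r_n\le R_n$ is increasing and that
\[
\sum_{j<n}\lambda_j\le\lambda_n/4,\qquad\sum_{j>n}\lambda_j/r_j^2\le R_n^{-2}.
\]
For a unit vector $e$, the function $\psi_*(\xi):=\sum_j\lambda_j(1-\cos(e\cdot\xi/r_j))$ is a characteristic exponent. If $r_{n-1}\le|\xi|<r_n$, the terms with $j<n$, $j=n$ and $j>n$ contribute at most $3H(|\xi|)$, $2H(|\xi|)$ and $1$, respectively. By \eqref{E}, $\tilde\psi:=\psi+\delta'\psi_*$ is thus $\delta$-close to $\psi$ for some $\delta'>0$.

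Put $\xi_n:=2\pi r_n\lfloor R_n/(4\pi r_n)\rfloor e$ and $\eta_n:=\pi r_ne$. Then $|\xi_n|\le R_n$, $|\eta_n|=o(|\xi_n|)$, and
\[
\psi_*(\xi_n+\eta_n)\ge2\lambda_n,\qquad\psi_*(\xi_n)\le\lambda_n/2+1 .
\]
On the other hand, $\psi(\xi_n+\eta_n)-\psi(\xi_n)=o(\lambda_n)$ by \eqref{N}, and $|\tilde\psi(\xi_n)|\le C\lambda_n$. Hence $\tilde\psi$ violates \eqref{N}.

(ii) Assume \eqref{N} and let $\delta\in(0,\frac12)$. Let $h$ be a smooth probability density on $\R^{d\times d}$ supported in a small neighbourhood of $I$. By \eqref{N}, the exponent $\tilde\psi(\xi):=\int\psi(B^T\xi)h(B)\,dB$ is $\delta$-close to $\psi$. By \eqref{E}, $|\lambda+\tilde\psi(\xi)|\ge cH(|\xi|)$ for $\lambda\ge1$. The operators associated with $\tilde\psi$ are
\[
\tilde\G_A=\int\G_B\,h_A(B)\,dB,\qquad h_A(B):=|\det A|^{-d}h(A^{-1}B).
\]
For $|A-I|\le\eps$ and small $\eps$, the density $h_A$ is supported in $\{|B|\le2\}$ and $|h_A-h|\le C\eps$. By Minkowski's inequality and Plancherel's theorem,
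\[
\Big\|\sup_{|A-I|\le\eps}|(\tilde\G_A-\tilde\G_I)\tilde{\mathcal R}_\lambda f|\Big\|_2\le C\eps\int_{|B|\le2}\|\G_B\tilde{\mathcal R}_\lambda f\|_2\,dB\le C\eps\|f\|_2 .
\]
If $\|\sigma-I\|_\infty\le\eps$ and $\eps$ is small, Lemma~\ref{marg} therefore applies with $p=2$ and $g=0$ to every $\mu$ with a square integrable density. Any two Feller semigroups of solutions thus satisfy $\int T_t^+f\,d\mu=\int T_t^-f\,d\mu$ for all such $\mu$ and all $f\in C_\infty(\R^d)$. By continuity they coincide, so the conclusion of Theorem~\ref{main}(ii) is false for $\tilde\psi$.
\end{proof}

\section{Examples}

We close with some applications. Whenever the Stroock--Varadhan property fails below, it fails in the strong sense of Theorem~\ref{main}(ii). The first example identifies the exact scope of the theorem of Bass \& Chen \cite{bc}.

\begin{bsp}[Independent coordinates]\label{cyl}
Let $d\ge2$, and let the coordinates of $(L_t)_{t\ge0}$ be independent with exponents $\psi_1,\dots,\psi_d$. Assume that they are all symmetric, or that they are identically distributed. Then the Stroock--Varadhan property holds if, and only if, there are $c,\alpha,s_0>0$ such that
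\begin{equation}\label{wlsc}
\re\psi_i(ts)\ge c\,t^\alpha|\psi_j(s)|\qquad\text{for all } i,j\in\{1,\dots,d\},\ t\ge1,\ s\ge s_0 .
\end{equation}
\end{bsp}

\begin{proof}[Proof of Example~\ref{cyl}]
By Corollary~\ref{iff} we have to show that \eqref{wlsc} is equivalent to \eqref{S}. In the symmetric case $\re\psi_i(s)=\psi(se_i)$, and in the identically distributed case $2\re\psi_i(s)=\psi(se_1-se_2)$. Hence \eqref{W} and \eqref{E} imply \eqref{wlsc}. Conversely, \eqref{wlsc} implies $\re\psi_i(s)\to\infty$ as $s\to\infty$. Applying \eqref{wlsc} to the largest coordinate of $\xi$ and to each coordinate of $\eta$ of modulus at least $s_0$, we get \eqref{S}.
\end{proof}

\begin{bsp}[Gamma noise]\label{gamma}
The gamma process, $\psi(\xi)=\log(1-i\xi)$, satisfies \eqref{N} but not \eqref{S}, and it has the Stroock--Varadhan property. A vector of $d\ge2$ independent copies of it does not have this property. Neither does a vector of $d\ge2$ independent symmetric variance gamma processes.
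\end{bsp}

One-dimensional gamma-driven equations are studied by Belomestny et al.\ \cite{bel}.

\begin{proof}[Proof of Example~\ref{gamma}]
The exponents grow logarithmically, so the negative statements follow from Example~\ref{cyl}. In dimension one we may assume, by localization and reflection, that $c\le\sigma\le C$. The jump kernel is $y^{-1}e^{-y/\sigma(x)}\,dy$ on $(0,\infty)$, and so $\G_\sigma-\G_I$ is a bounded operator on $C_\infty(\R)$. Hence the closure of $(\G_\sigma,C_c^\infty(\R))$ generates a Feller semigroup, and uniqueness follows from \cite[Theorem 4.4.1]{ek}.
\end{proof}

By Theorem~\ref{main}(i), every L\'evy process with $c|\xi|^\alpha\le|\psi(\xi)|\le C|\xi|^\alpha$ for large $|\xi|$ has the Stroock--Varadhan property. The next example shows that $C$ cannot be replaced by any function which increases to infinity, even for symmetric processes on the line.

\begin{bsp}[Almost stable noise in dimension one]\label{one}
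Let $\alpha\in(0,2)$, and let $\ell:[0,\infty)\to[2,\infty)$ increase to infinity. There is a symmetric L\'evy process on $\R$ with
\[
|\xi|^\alpha\le\psi(\xi)\le\ell(|\xi|)\,|\xi|^\alpha,\qquad\xi\in\R,
\]
such that, for every $\eps>0$, uniqueness in law for \eqref{sde} fails for some continuous $\sigma:\R\to[1-\eps,1+\eps]$. By the lower bound, $L_t$ has a smooth density for all $t>0$.
\end{bsp}

\begin{proof}[Proof of Example~\ref{one}]
Let $\psi(\xi):=|\xi|^\alpha+\sum_{n\ge1}nr_n^\alpha(1-\cos(\xi/r_n))$. The $n$-th term is at most $2n|\xi|^\alpha\min\{1,(|\xi|/r_n)^{2-\alpha}\}$. For large $r_n$ this is at most $2^{-n-1}\ell(|\xi|)|\xi|^\alpha$ for all $\xi$, as one sees by treating $|\xi|\le\sqrt{r_n}$ and $|\xi|>\sqrt{r_n}$ separately. If $r_n$ increases fast enough, then also $\psi(2\pi r_n)\le Cr_n^\alpha$, whereas $\psi(\pi r_n)\ge2nr_n^\alpha$. Thus \eqref{E} fails, and with it \eqref{N}.
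\end{proof}

\begin{bsp}[Dominating Gaussian part or drift]\label{dom}
If $Q\ne0$, then the Stroock--Varadhan property holds if, and only if, $\det Q\ne0$. No jump part can make up for a degenerate Gaussian part. If $(L_t)_{t\ge0}$ has paths of bounded variation and a non-zero drift, then the property holds if, and only if, $d=1$.
\end{bsp}

\begin{proof}[Proof of Example~\ref{dom}]
We have $\psi(\xi)=\frac12\xi\cdot Q\xi+o(|\xi|^2)$ in the first case, and $\psi(\xi)=-ib_0\cdot\xi+o(|\xi|)$ with $b_0\ne0$ in the second. In both cases \eqref{W} holds. By Corollary~\ref{iff} and Lemma~\ref{cond}, the Stroock--Varadhan property is then equivalent to \eqref{E}, i.\,e.\ to the leading term having no zero on the unit sphere.
\end{proof}

\end{document}
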